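# The Threshold 1/2 for Markov Chain Assortment Optimization, with Applications to Fair Assortment Planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximability of constrained assortment optimization under the Markov chain choice model. For any matroid constraint we give a deterministic 1/2-approximation, improving on 1/4, and prove that any larger constant is NP-hard to achieve. For a cardinality constraint we prove that 1/2 is optimal under the Small-Set Expansion Hypothesis. Only APX-hardness was known for either problem. The same threshold holds for assortment optimization with customization. We also extend the fair assortment planning problem of Chen, Golrezaei and Susan to Markov chain choice and matroid constraints, with fairness satisfied exactly. For revenue and market-share fairness, our ratio is again the optimal 1/2.

## 1. Introduction

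Chen, Golrezaei and Susan [4] give an FPTAS for fair assortment planning under the multinomial logit (MNL) model with a cardinality constraint. They ask what can be done for other choice models and other constraints. The Markov chain model [1] is a natural next case: it contains MNL, and its unconstrained problem is polynomially solvable. However, its constrained problem has been unresolved even without fairness. We resolve that problem and then add fairness.

### 1.1 The problems

There are products $N=[n]$ with prices $r\ge0$. A customer starts at product $i$ with probability $\lambda_i$. She buys her current product if it is offered. Otherwise she moves from $i$ to $j$ with probability $P_{ij}$, and leaves with the remaining probability. As usual, $P$ is substochastic with spectral radius below 1. MNL with weights $w$ is the case $\lambda_j=P_{ij}=w_j/(1+w(N))$.

Let $\phi_i(S)$ be the probability that she buys $i$ when $S$ is offered. Put
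$$R(S)=\sum_i r_i\phi_i(S),\qquad f(S)=\max_{T\subseteq S}R(T).$$
The feasible assortments are the independent sets $\mathcal I$ of a matroid, given by an independence oracle. Examples are a cardinality bound and a partition matroid, such as a limit on the slots given to each seller. All data are rational. We study three problems.

**(A) Assortment optimization.** Maximize $R(S)$ over $S\in\mathcal I$.

**(C) Customization** [7]. Customer segments $\omega$ have probabilities $q_\omega$ and their own choice models. The seller stocks $S\in\mathcal I$ and shows each segment the best subset of $S$. Maximize $\sum_\omega q_\omega f_\omega(S)$.

**(F) Fair assortment planning** [4]. Choose weights $\mu\ge0$ on $\mathcal I$ of total mass at most 1. Product $i$ receives
$$\text{sales } s_i(\mu)=\sum_S\mu(S)\phi_i(S),\qquad \text{visibility } v_i(\mu)=\sum_{S\ni i}\mu(S),$$
and outcome $O_i(\mu)=a_is_i(\mu)+b_iv_i(\mu)$, where $a,b\ge0$ are given. Maximize $r\cdot s(\mu)$ subject to $O(\mu)\in\mathcal C$. In [4], $\mathcal C=\{O:O_i-O_j\le\delta\ \forall i,j\}$. We allow any explicitly given polyhedron $\mathcal C$ that contains the origin.

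### 1.2 Best previous results

For (A) with a cardinality constraint, Désir, Goyal, Segev and Ye [5] gave a $(1/2-\varepsilon)$-approximation and proved APX-hardness. Udwani [15] obtained $1/4$ for matroids. He also proved an oracle lower bound at $1/2$ for general submodular-order functions, which does not apply to explicitly given Markov chains.

For (C) with MNL segments and a cardinality constraint, El Housni and Topaloglu [7] proved NP-hardness beyond $1-1/e$. Udwani [15] obtained $1/2-\varepsilon$, and $1/4$ for matroids. El Housni and Hennebelle [6] recently gave a randomized $1/2$-approximation for the cardinality case.

For (F) with $b=0$, combining the framework of [4] with [5, 15] gives $1/2-\varepsilon$ for cardinality and $1/4$ for matroids. We know of no earlier guarantee for visibility fairness under Markov chain choice with general prices.

### 1.3 New results

**Theorem 1.** For every matroid, (A) and (C) have deterministic polynomial-time $1/2$-approximation algorithms. In (C), each segment may follow its own Markov chain.

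**Theorem 2.** For every $\varepsilon>0$, approximating the optimal value within $1/2+\varepsilon$ is:

1. NP-hard under a partition matroid, both for (A) and for (C) with MNL segments;
2. NP-hard under a cardinality constraint for (C) with Markov chain segments;
3. NP-hard under a cardinality constraint, both for (A) and for (C) with MNL segments, assuming the Small-Set Expansion Hypothesis (SSEH).

The hard instances have only two distinct prices. In those for (A), each customer visits at most two products.

**Theorem 3.** For every Markov chain and matroid, a deterministic polynomial-time algorithm finds an exactly feasible solution of (F) whose revenue is at least

- $1/2$ of the optimum if $b=0$ (revenue or market-share fairness);
- $1/4$ of the optimum if $a=0$ (visibility fairness);
- $1/6$ of the optimum for arbitrary $a,b\ge0$.

Problem (A) is (F) with a vacuous fairness constraint. So the first ratio in Theorem 3 is optimal in the sense of Theorem 2.

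| Problem | Previous ratio | Previous hardness | Ratio 1/2 is optimal assuming |
|---|---|---|---|
| (A), cardinality | $1/2-\varepsilon$ | APX-hard | SSEH and P ≠ NP |
| (A), matroid | $1/4$ | APX-hard | P ≠ NP |
| (C), MNL, cardinality | $1/2$ | $1-1/e$ | SSEH and P ≠ NP |
| (C), MNL, matroid | $1/4$ | $1-1/e$ | P ≠ NP |
| (C), Markov, either constraint | no constant known to us | $1-1/e$ | P ≠ NP |

The algorithms rest on a new continuous extension of $f$. Although $f$ is not submodular, this extension is convex along matroid exchange directions, so it can be rounded without loss. The hardness proofs hide an assortment whose expensive products sell almost entirely to a small fraction of customers. Everyone else can then be sold a cheap product with almost no cannibalization, which doubles the revenue.

We use the following standard facts [10]. One can separate over the polytope $\mathcal P=\operatorname{conv}\{\mathbf 1_S:S\in\mathcal I\}$ in polynomial time, and write any rational point of $\mathcal P$ as a convex combination of vertices. Also, suppose an infeasible linear system has polynomial-size coefficients and a polynomial-time separation oracle. Then the ellipsoid method finds an infeasible subsystem in polynomial time.

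## 2. The 1/2-approximation

### 2.1 A linear relaxation

Let $G=(I-P)^{-1}=\sum_{t\ge0}P^t$. Then $G\ge0$ and $G_{ii}\ge1$. Let $p_i$ be the probability that the customer ever visits $i$ when nothing is offered. Counting expected visits gives
$$(\lambda G)_i=p_iG_{ii}.$$
Treating $x$ and $\lambda$ as row vectors, define
$$Q=\{(x,y):\ y\in\mathcal P,\quad 0\le x_i\le p_iy_i\ \ \forall i,\quad xG\le\lambda G\}.$$
The last constraint is the flow formulation of Feldman and Topaloglu [9]. A similar relaxation for MNL appears in [6]. Note that $Q$ does not depend on the prices.

**Lemma 1.** For every $S\in\mathcal I$ we have $(\phi(S),\mathbf 1_S)\in Q$. Hence $(s(\mu),v(\mu))\in Q$ for every $\mu$ of mass at most 1.

*Proof.* Buying $i$ requires that $i$ be offered and visited, so $\phi_i(S)\le p_i\mathbf 1[i\in S]$. Now let the walk continue after it first reaches $S$. By the Markov property, $(\phi(S)G)_j$ is the expected number of visits to $j$ from that moment on. This is at most the expected total number of visits, $(\lambda G)_j$. The second claim holds because $Q$ is convex and contains the origin. ∎

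### 2.2 The extension

For $y\in[0,1]^n$, put
$$\theta_i=\frac{y_i}{y_i+G_{ii}(1-y_i)}.$$
Then $y_i/G_{ii}\le\theta_i\le 1$, and $\theta_i=y_i$ when $y_i\in\{0,1\}$.

Consider the following optimal stopping problem. At each visit to $i$, independently with probability $\theta_i$, the seller may stop the walk and collect $r_i$. Its Bellman equation is
$$J_i=(PJ)_i+\theta_i\big(r_i-(PJ)_i\big)^+.\tag{1}$$
The policy that stops whenever it can on a set $A$, and never elsewhere, has value $J^A$ given by
$$J^A_i=(PJ^A)_i+\mathbf 1[i\in A]\,\theta_i\big(r_i-(PJ^A)_i\big).\tag{2}$$

The right sides of (1) and (2) are monotone maps. They are contractions in the sup norm weighted by $G\mathbf 1$, because $PG\mathbf 1=G\mathbf 1-\mathbf 1$. So both equations have unique solutions. Moreover $J\ge J^A$ for all $A$, with equality for
$$A^*=\{i:r_i\ge(PJ)_i\}.$$
The vector $J$ is the least one satisfying $J_i\ge(PJ)_i$ and $J_i\ge\theta_ir_i+(1-\theta_i)(PJ)_i$ for all $i$. It can therefore be computed by linear programming.

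Define
$$F(y)=\lambda J=\max_{A\subseteq N}\lambda J^A.$$
Each $J^A$ is continuous in $y$, so $F$ is continuous. At $y=\mathbf 1_S$ we have $\lambda J^A=R(S\cap A)$. Thus $F(\mathbf 1_S)=f(S)$, and $S\cap A^*$ is an optimal subset of $S$.

The next proof splits revenue into a threshold and an excess, as in the prophet inequality [14].

**Lemma 2.** If $(x,y)\in Q$, then $F(y)\ge\frac12\,r\cdot x$.

*Proof.* Let $g=J-PJ\ge0$, so that $J=Gg$. By (1) and $J\ge PJ$,
$$g_i\ge\frac{y_i}{G_{ii}}(r_i-J_i)^+.$$
Therefore
$$F(y)=\lambda Gg=\sum_ip_iG_{ii}g_i\ge\sum_ip_iy_i(r_i-J_i)^+\ge\sum_ix_i(r_i-J_i).$$
Also $F(y)=\lambda Gg\ge xGg=\sum_ix_iJ_i$. Add the two inequalities. ∎

The factor $G_{ii}$ in $\theta_i$ compensates for repeated visits. It is what makes the following lemma true.

**Lemma 3.** $F$ is convex on every segment of $[0,1]^n$ with direction $e_i-e_j$ or $e_i$.

*Proof.* We treat direction $e_i-e_j$; for direction $e_i$, omit all terms involving $j$. Scaling the segment by a factor slightly below 1 and using continuity, we may assume all coordinates stay below 1. Parametrize the segment as $y(t)=y(0)+t(e_i-e_j)$.

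Fix an interior point $t_0$. Let $A$ be the set $A^*$ at $t_0$, and keep $A$ fixed as $t$ varies. Let $D=D(t)$ be diagonal, with entries
$$d_k=\frac{\theta_k}{1-\theta_k}=\frac{y_k}{G_{kk}(1-y_k)}\quad(k\in A),\qquad d_k=0\quad(k\notin A).$$
Equation (2) becomes
$$(I-P+D)J^A=Dr.\tag{3}$$
The inverse
$$Z=(I-P+D)^{-1}=\sum_{m\ge0}\big((I+D)^{-1}P\big)^m(I+D)^{-1}$$
is nonnegative. The identity $G=Z+GDZ$ gives $G_{kk}\ge Z_{kk}+G_{kk}d_kZ_{kk}$. Hence
$$Z_{kk}\le G_{kk}(1-y_k)\qquad(k\in A).\tag{4}$$
Differentiating (3) twice in $t$ gives
$$(J^A)'=ZD'(r-J^A),\qquad (J^A)''=Z\,\big(D''-2D'ZD'\big)\,(r-J^A).$$

The matrix $D''-2D'ZD'$ is supported on the rows and columns in $\{i,j\}\cap A$. Its off-diagonal entries are nonnegative, since $d_i'\ge0\ge d_j'$. Its diagonal entry at $k\in\{i,j\}\cap A$ is
$$\frac{2}{G_{kk}(1-y_k)^3}-\frac{2Z_{kk}}{G_{kk}^2(1-y_k)^4},$$
which is nonnegative by (4). At $t_0$, every $k\in A$ satisfies
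$$r_k-J^A_k=(1-\theta_k)\big(r_k-(PJ)_k\big)\ge0.$$
It follows that $(\lambda J^A)''\ge0$ at $t_0$.

So at every interior point, $F(y(t))$ is touched from below by a smooth function whose second derivative there is nonnegative. For $\gamma>0$ and any affine function $\ell$, the function $F(y(t))+\gamma t^2-\ell(t)$ therefore has no interior local maximum. Taking $\ell$ to be a chord shows that $F(y(t))+\gamma t^2$ is convex. Let $\gamma\to0$. ∎

### 2.3 Rounding

The next lemma is a deterministic form of swap rounding [3].

**Lemma 4.** Let $H:[0,1]^n\to\mathbb R$ be computable in polynomial time and convex in all directions $e_i-e_j$ and $e_i$. Given $y\in\mathcal P$, one can find $S\in\mathcal I$ with $H(\mathbf 1_S)\ge H(y)$ in polynomial time.

*Proof.* Add $n$ free dummy elements, ignored by $H$, and truncate the matroid to its original rank. Decompose $y$ into independent sets and pad them with dummies. This gives a convex combination $\sum_l\beta_l\mathbf 1_{B_l}$ of bases.

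If $B_1\ne B_2$, symmetric basis exchange gives $i\in B_1\setminus B_2$ and $j\in B_2\setminus B_1$ such that $B_1-i+j$ and $B_2-j+i$ are both bases. Replacing $B_1$ moves the current point by $-\beta_1(e_i-e_j)$. Replacing $B_2$ moves it by $\beta_2(e_i-e_j)$. By convexity, one of these moves does not decrease $H$, and we make that move.

Each move reduces $|B_1\setminus B_2|$ by one. When the two bases agree, merge them and continue with the next base. After polynomially many moves a single base remains, and we drop its dummies. All coordinates encountered are sums of the original $\beta_l$, so bit sizes stay polynomial. ∎

**Proof of Theorem 1.** Let $Q_\omega$ and $F_\omega$ be the relaxation and extension for segment $\omega$. Solve
$$\max\Big\{\sum_\omega q_\omega\,r\cdot x^\omega:\ (x^\omega,y)\in Q_\omega\ \ \forall\omega\Big\}.$$
This bounds the optimum of (C). Indeed, if $T_\omega\subseteq S\in\mathcal I$, then $x^\omega=\phi^\omega(T_\omega)$ and $y=\mathbf 1_S$ are feasible by Lemma 1.

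Let $H=\sum_\omega q_\omega F_\omega$. By Lemma 2, $H(y)$ is at least half the LP value. Lemmas 3 and 4 give $S\in\mathcal I$ with $\sum_\omega q_\omega f_\omega(S)\ge H(y)$. For (A), use one segment and output an optimal subset of $S$. ∎

Applying Lemma 4 to $F(y)-c\cdot y$ instead, and then passing to an optimal subset, gives a version with fixed costs.

**Corollary 5.** Given $(x,y)\in Q$ and any $r,c\ge0$, one can find in polynomial time a set $T\in\mathcal I$ with
$$r\cdot\phi(T)-c\cdot\mathbf 1_T\ \ge\ \tfrac12\,r\cdot x-c\cdot y.$$

## 3. Fair assortment planning

We first turn Corollary 5 into a distribution, following Carr and Vempala [2].

**Lemma 6.** Given $(x,y)\in Q$, one can compute in polynomial time a distribution $\mu$ on $\mathcal I$ with $s(\mu)\ge x/2$ and $v(\mu)\le y$.

*Proof.* Consider the following system in variables $r,c\ge0$:
$$r\cdot\big(x/2-\phi(T)\big)+c\cdot(\mathbf 1_T-y)\ge1\qquad(T\in\mathcal I).$$
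Corollary 5 finds a violated inequality for every $r,c\ge0$. The ellipsoid method therefore finds a polynomial-size family $\mathcal T\subseteq\mathcal I$ whose inequalities already have no nonnegative solution.

Suppose no distribution on $\mathcal T$ had the required properties. A separating hyperplane would then give $r,c\ge0$ making the left side positive for all $T\in\mathcal T$. Scaling would give a solution, a contradiction. So $\mu$ exists and is found by a linear program over $\mathcal T$. ∎

We may assume $a_i+b_i>0$ for all $i$. If $a_i=b_i=0$, substitute $O_i=0$ in the inequalities defining $\mathcal C$ and then set $a_i=1$. Under this assumption, $O_i(\mu)=0$ implies $s_i(\mu)=0$.

**Lemma 7.** Given weights $\mu$ on $\mathcal I$ and a target $0\le\tau\le O(\mu)$, one can compute in polynomial time weights $\nu$ of no greater mass such that
$$O(\nu)=\tau,\qquad v(\nu)\le v(\mu),\qquad s_i(\nu)\ge\frac{\tau_i}{O_i(\mu)}\,s_i(\mu)\ \text{ whenever }O_i(\mu)>0.$$

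*Proof.* Let $\mu_A$ be the image of $\mu$ under $S\mapsto S\cap A$. Removing other products cannot lower a product's sales. So for $i\in A$ we have $v_i(\mu_A)=v_i(\mu)$ and $s_i(\mu_A)\ge s_i(\mu)$. Since $s/(a_is+b_iv)$ is nondecreasing in $s$, every $i\in A$ with $O_i(\mu)>0$ satisfies
$$O_i(\mu_A)\ge O_i(\mu),\qquad s_i(\mu_A)\ge\frac{s_i(\mu)}{O_i(\mu)}\,O_i(\mu_A).\tag{5}$$

Start with $\nu=0$ and residual $\rho=\tau$. While $\rho\neq0$, set
$$A=\operatorname{supp}\rho,\qquad t=\min_{i\in A}\rho_i/O_i(\mu_A).$$
Add $t\mu_A$ to $\nu$ and subtract $tO(\mu_A)$ from $\rho$. The support of $\rho$ shrinks in each round, so $O(\nu)=\tau$ after at most $n$ rounds. The multipliers $t$ solve a triangular linear system, so they have polynomial size.

A product $i$ in the last set $A$ lies in all the earlier ones. By (5), $\tau_i\ge(\sum t)\,O_i(\mu)$, so $\sum t\le1$. This gives the bounds on mass and visibility. Summing the second inequality of (5) gives the bound on sales. ∎

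**Proof of Theorem 3.** Maximize $r\cdot x$ over $(x,y)\in Q$ subject to $o\in\mathcal C$, where $o_i=a_ix_i+b_iy_i$. By Lemma 1, the value is at least the optimum of (F). Since $\mathcal C$ is convex and contains the origin, it contains $o/2$ and $o/3$.

Apply Lemma 6, and then Lemma 7 with sales as the outcome and target $x/2$. This gives $\mu$ of mass at most 1 with
$$s(\mu)=x/2,\qquad v(\mu)\le y.$$
Also let $\sigma$ be any distribution on $\mathcal I$ with $v(\sigma)=y$. Then $O_i(\sigma)\ge b_iy_i$.

*Case $b=0$.* Output $\mu$. Its outcome vector is $o/2$ and its revenue is $r\cdot x/2$.

*Case $a=0$.* The deficit $o/2-O(\mu/2)$ lies between $0$ and $O(\sigma/2)$. Apply Lemma 7 to $\sigma/2$ with this target, and add the result to $\mu/2$. The mass is at most 1, the outcome vector is $o/2$, and the revenue is at least $r\cdot x/4$.

*General case.* Put $\mu'=\frac23\mu$. Then $s(\mu')=x/3$ and
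$$a_ix_i/3\le O_i(\mu')\le 2o_i/3.$$
Let $\tau_i=\min\{O_i(\mu'),o_i/3\}$, so that $\tau_i\ge O_i(\mu')/2$. Lemma 7 applied to $\mu'$ gives weights of mass at most $2/3$, with outcomes $\tau$ and sales at least $x/6$.

The deficit $o_i/3-\tau_i$ lies in $[0,b_iy_i/3]$. Fill it exactly by applying Lemma 7 to $\sigma/3$. The sum has mass at most 1, outcome vector $o/3$, and revenue at least $r\cdot x/6$. ∎

## 4. Hardness

Throughout this section, $\varepsilon$ is a small constant with $1/\varepsilon$ an integer.

### 4.1 Two-layer instances

A *two-layer instance* consists of a finite set $\Omega$ of types with distribution $q$, a ground set $E$, and numbers $\alpha_{\omega i}\ge0$. Write
$$\alpha_\omega(S)=\sum_{i\in S}\alpha_{\omega i},\qquad \Phi(S)=\mathbb E_\omega\max\{1,\alpha_\omega(S)\},\qquad \Phi_k=\max_{|S|\le k}\Phi(S).$$
Let $M=\max\{1,\max_\omega\alpha_\omega(E)\}$. We realize $\Phi$ in two ways.

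**As one Markov chain.** Each $\omega\in\Omega$ is a cheap product, with price 1 and arrival probability $q_\omega$. Each $i\in E$ is an expensive product with price $M$. The only transitions are $P_{\omega i}=\alpha_{\omega i}/M$. Offering $T\subseteq\Omega$ and $S\subseteq E$ earns
$$\sum_{\omega\in T}q_\omega+\sum_{\omega\notin T}q_\omega\alpha_\omega(S).$$
The maximum over $T$ is exactly $\Phi(S)$.

**As customization with MNL segments.** Put $B=M/\varepsilon$. There is one cheap product $\star$ with price 1, and each $i\in E$ has price $B$. Segment $\omega$ gives weight $B$ to $\star$ and weight $\alpha_{\omega i}/B$ to $i$. For $T\subseteq E$, write $\alpha=\alpha_\omega(T)\le\varepsilon B$. Then
$$R_\omega(T)=\frac{\alpha}{1+\alpha/B}\in\Big[\frac{\alpha}{1+\varepsilon},\alpha\Big],\qquad R_\omega(T+\star)=\frac{B+\alpha}{1+B+\alpha/B}\le1+\varepsilon.$$
Also $R_\omega(\{\star\})=B/(1+B)\ge1/(1+\varepsilon)$. So the value of stocking $S+\star$ lies between $\Phi(S)/(1+\varepsilon)$ and $(1+\varepsilon)\Phi(S)$.

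A partition constraint on $E$ transfers to both realizations: put each cheap product in its own part. A cardinality constraint needs one more step, because cheap products also use capacity.

**Lemma 8.** Given a two-layer instance and $k\ge1$, one can build in polynomial time cardinality-constrained instances of (A), and of (C) with MNL segments, whose optima lie in $[\Phi_k/(1+\varepsilon),\,(1+\varepsilon)^2\Phi_k]$.

*Proof.* Replace each $i\in E$ by $C=|\Omega|/\varepsilon$ copies, each with coefficients $\alpha_{\omega i}/C$. Use either realization, with capacity $Ck+|\Omega|\le(1+\varepsilon)Ck$. All copies of any $k$ elements fit together with all cheap products. This gives the lower bound.

Conversely, given a feasible set, let $z_i\in[0,1]$ be the fraction of the copies of $i$ that it contains. Then $\sum_iz_i\le(1+\varepsilon)k$. The two-layer value of these copies is
$$\Phi(z):=\mathbb E_\omega\max\Big\{1,\sum_i\alpha_{\omega i}z_i\Big\}.$$
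This function is convex, and $z/(1+\varepsilon)$ is a convex combination of indicators of sets of size at most $k$. Hence
$$\Phi(z)\le(1+\varepsilon)\,\Phi\big(z/(1+\varepsilon)\big)\le(1+\varepsilon)\Phi_k.$$
The realization contributes at most one more factor $1+\varepsilon$. ∎

### 4.2 Proof of Theorem 2(3)

We represent a regular weighted graph on a vertex set $X$ by a symmetric stochastic matrix $W$. Write $W(S,T)=\sum_{u\in S,\,v\in T}W_{uv}$.

**Small-Set Expansion Hypothesis** [12]. For every $\eta>0$ there is $\delta>0$ such that, given $W$ and with $k=\delta|X|$, it is NP-hard to distinguish the following cases.

- YES: some $S$ of size $k$ has $W(S,S)\ge(1-\eta)k$.
- NO: every $S$ of size $k$ has $W(S,S)\le\eta k$.

Take $\eta=\varepsilon^3/12$. We may assume $k\ge2$, since the other instances have constant size. A uniformly random $k$-set has
$$\mathbb E\,W(S,S)\ge k(k-1)/(|X|-1)\ge\delta k/2.$$
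So we may assume $\delta\le2\eta$, as otherwise there are no NO instances.

Let $m=\lceil\varepsilon/\delta\rceil$. Define a two-layer instance with $E=X$, with $\omega$ uniform on $X^m$, and with
$$\alpha_{\omega i}=\frac1{\delta m}\sum_{l=1}^mW_{\omega_l i}.$$
Its size is polynomial because $m$ is constant. Tuples of this length are also used in the reduction to Unique Games in [12]. For $S\subseteq X$ and $h=W\mathbf 1_S$, we have
$$\alpha_\omega(S)=\frac1m\sum_{l=1}^m\frac{h(\omega_l)}{\delta}.\tag{6}$$

**YES case.** Let $S$ be the promised set, and let $\mathcal E$ be the event that some $\omega_l$ lies in $S$. Then $\Pr[\mathcal E]\le m\delta\le\varepsilon+\delta$. By (6),
$$\mathbb E\big[\alpha_\omega(S)\mathbf 1_{\mathcal E}\big]\ge\frac1\delta\,\mathbb E_{u\in X}\big[h(u)\mathbf 1_S(u)\big]=\frac{W(S,S)}k\ge1-\eta.$$
Every type outside $\mathcal E$ contributes at least 1. Therefore
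$$\Phi_k\ge(1-\varepsilon-\delta)+(1-\eta)\ge2-2\varepsilon.$$

**NO case.** Fix $S$ with $|S|\le k$. Let $T$ consist of $k$ vertices with the largest values of $h$, and put $U=S\cup T$. Then $k\le|U|\le2k$. A random $k$-subset of $U$ contains any given vertex or pair of vertices of $U$ with probability at least
$$\frac{k(k-1)}{2k(2k-1)}\ge\frac16.$$
The NO promise therefore gives
$$\sum_{u\in T}h(u)=W(T,S)\le W(U,U)\le6\eta k.$$
In particular $h\le6\eta$ outside $T$. Since $0\le h\le1$ and $\sum_uh(u)=|S|\le k$, we get $\sum_uh(u)^2\le12\eta k$.

By (6), $\alpha_\omega(S)$ has mean $|S|/k\le1$ and variance at most
$$\frac1{m\delta^2}\cdot\frac{12\eta k}{|X|}=\frac{12\eta}{m\delta}\le\varepsilon^2.$$
Hence $\Phi(S)=1+\mathbb E(\alpha_\omega(S)-1)^+\le1+\varepsilon$.

So it is NP-hard to distinguish $\Phi_k\ge2-2\varepsilon$ from $\Phi_k\le1+\varepsilon$. Lemma 8 transfers this gap to both problems, and the resulting gap tends to 2 as $\varepsilon\to0$. ∎

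### 4.3 Proof of Theorem 2(1) and 2(2)

We use the following consequence of the PCP theorem and parallel repetition [13], in the regular form of [8].

**Label Cover.** For every $\zeta>0$ there are finite alphabets $\Sigma,\Gamma$ for which the following problem is NP-hard. The input is a simple biregular bipartite graph on $U\cup V$, with a map $\pi_{uv}:\Sigma\to\Gamma$ on each edge. A labeling $\ell$ gives labels in $\Gamma$ to $U$ and labels in $\Sigma$ to $V$. It satisfies $uv$ if $\pi_{uv}(\ell(v))=\ell(u)$. Distinguish:

- YES: some labeling satisfies every edge.
- NO: every labeling satisfies at most a $\zeta$ fraction of the edges.

Write $v\sim u$ for a uniformly random neighbor of $u$.

**Mixing.** For any constant $t$ we may also assume that $|V|\ge t$ and that
$$\mathbb E_u\big(\mathbb E_{v\sim u}\,g(v)-\mathbb Eg\big)^2\le\frac{\operatorname{Var}g}{t}\qquad\text{for all }g:V\to\mathbb R.\tag{7}$$
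The construction is in the spirit of fortification [11]. Assume the original instance has $|V|\ge2$. Replace $U$ by $U\times[t]$, $V$ by $V^t$, and $\Sigma$ by $\Sigma^t$. Join $(u,j)$ to $(v_1,\dots,v_t)$ when $uv_j$ is an edge, and apply $\pi_{uv_j}$ to the $j$th label.

The new graph is simple and biregular, and YES instances remain satisfiable. Fixing $j$ and all $v_l$ with $l\ne j$ turns any new labeling into an old one. Averaging over these choices shows that the NO bound is preserved.

To check (7), put $g_j(v)=\mathbb E[g\mid v_j=v]-\mathbb Eg$. The functions $g_j(v_j)$ are projections of $g-\mathbb Eg$ onto mutually orthogonal subspaces, so $\sum_j\mathbb Eg_j^2\le\operatorname{Var}g$. The deviation at $(u,j)$ is $\mathbb E_{v\sim u}\,g_j(v)$. Jensen's inequality and biregularity now give (7).

**The construction.** Take an instance satisfying (7), with $t=\varepsilon^{-4}$ and $\zeta=\varepsilon^8$. As in Feige's coverage reduction [8], products will be vertex–label pairs. Let $E=V\times\Sigma$, and for $S\subseteq E$ put $S_v=\{\beta:(v,\beta)\in S\}$.

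A type is a pair $\omega=(u,A)$. Here $u$ is uniform in $U$, and $A\subseteq\Gamma$ contains each label independently with probability $\varepsilon$. There are polynomially many types. Define
$$Y_{u,A}(S)=\frac1\varepsilon\Pr_{v\sim u}\big[\pi_{uv}(S_v)\cap A\ne\emptyset\big],\qquad \Psi(S)=\mathbb E\max\{1,Y_{u,A}(S)\}.$$
The union bound gives
$$\mathbb E_A\,Y_{u,A}(S)\le\mathbb E_{v\sim u}|S_v|.\tag{8}$$

**Lemma 9.** In the YES case, some $S$ with $|S_v|=1$ for all $v$ has $\Psi(S)=2-\varepsilon$. In the NO case, every $S$ with $|S|\le|V|$ has $\Psi(S)\le1+3\varepsilon$.

*Proof.* In the YES case, take $S_v=\{\ell(v)\}$ for a satisfying labeling $\ell$. Then $Y_{u,A}=\varepsilon^{-1}\mathbf 1[\ell(u)\in A]$, so $\Psi(S)=2-\varepsilon$.

In the NO case, at most an $\varepsilon^2$ fraction of the vertices $v$ have $|S_v|>\varepsilon^{-2}$. Emptying those sets lowers $\Psi$ by at most $\varepsilon^{-1}\varepsilon^2=\varepsilon$. So assume $|S_v|\le\varepsilon^{-2}$ for all $v$. It remains to show $\Psi(S)\le1+2\varepsilon$.

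First we bound the conditional mean. The function $g(v)=|S_v|$ has $\mathbb Eg\le1$ and $\operatorname{Var}g\le\varepsilon^{-2}$. By (7), (8) and Cauchy–Schwarz,
$$\mathbb E_u\big(\mathbb E_AY_{u,A}-1\big)^+\le\sqrt{\varepsilon^{-2}/t}=\varepsilon.\tag{9}$$

Next we bound the conditional variance. For independent $v,v'\sim u$, let
$$\kappa(u)=\Pr\big[\pi_{uv}(S_v)\cap\pi_{uv'}(S_{v'})\ne\emptyset\big].$$
The events that $A$ meets two disjoint label sets are independent. Hence $\operatorname{Var}_AY_{u,A}\le\varepsilon^{-2}\kappa(u)$.

To bound $\kappa$, form a random labeling with independent choices. Give $v$ a uniform label from $S_v$. Give $u$ the projection of a fresh uniform label from $S_{v'}$, where $v'\sim u$. Use arbitrary labels when these sets are empty. The expected fraction of satisfied edges is at least $\varepsilon^4\,\mathbb E_u\kappa(u)$. So $\mathbb E_u\kappa(u)\le\varepsilon^{-4}\zeta=\varepsilon^4$, and
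$$\mathbb E\,\big|Y_{u,A}-\mathbb E_AY_{u,A}\big|\le\sqrt{\varepsilon^{-2}\varepsilon^4}=\varepsilon.\tag{10}$$
Since $\Psi(S)=1+\mathbb E(Y_{u,A}-1)^+$, inequalities (9) and (10) finish the proof. ∎

**Proof of Theorem 2(1).** Define a two-layer instance by
$$\alpha_{(u,A),(v,\beta)}=\frac{\mathbf 1[\,uv\text{ is an edge and }\pi_{uv}(\beta)\in A\,]}{\varepsilon\deg u}.$$
Impose the partition constraint $|S_v|\le1$ for all $v$. Every feasible $S$ has $|S|\le|V|$ and $\alpha_\omega(S)=Y_\omega(S)$, so $\Phi(S)=\Psi(S)$. By Lemma 9, it is NP-hard to distinguish an optimum of at least $2-\varepsilon$ from one of at most $1+3\varepsilon$. Apply the two realizations of Section 4.1 and let $\varepsilon\to0$. ∎

**Proof of Theorem 2(2).** Use one product $\star$ with price 1, and the products in $E$ with price $1/\varepsilon$. The capacity is $|V|+1$.

A customer in segment $(u,A)$ starts at $\star$. She then picks $v\sim u$, visits the products $(v,\beta)$ with $\pi_{uv}(\beta)\in A$ in a fixed order, and leaves. The lists for different neighbors $v$ are disjoint, so this is a Markov chain. For $S\subseteq E$,
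$$f_{u,A}(S+\star)=\max\{1,Y_{u,A}(S)\},\qquad f_{u,A}(S)=Y_{u,A}(S).$$

In the YES case, the optimum is at least $2-\varepsilon$ by Lemma 9. In the NO case, a feasible set containing $\star$ earns at most $1+3\varepsilon$ by the same lemma. A feasible set without $\star$ earns at most $(|V|+1)/|V|\le1+\varepsilon$ by (8). Let $\varepsilon\to0$. ∎

## 5. What remains open

Theorem 2(3) is conditional on SSEH, and we do not know how to obtain it from P ≠ NP alone. All other results are unconditional. The ratios $1/4$ and $1/6$ for visibility and mixed fairness are not claimed to be optimal.
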